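\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{property}{Property}
\newtheorem{problem}{Problem}
\newtheorem{rem}{Remark}
\newenvironment{remark}{\begin{rem}\em}{\end{rem}}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\square$\medskip}

\newcommand{\ch}{\mathrm{CH}}
\newcommand{\rr}{\mathtt{r}}
\newcommand{\br}{\mathtt{b}}
\newcommand{\case}[1]{\medskip\noindent\emph{#1}\par\smallskip}

\title{On $1$-plane Hamiltonian alternating cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Claverol, Garc\'ia, Garijo, Seara and Tejel proved that $n\geq 2$ red and $n$
blue points in general position can always be joined by a $1$-plane Hamiltonian
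alternating cycle, and they bounded its number of crossings in terms of the
colors on the convex hull. We give a short, self-contained proof of their
theorem, with the same bound. It rests on one new lemma, which splits a path
problem with endpoints of equal color into two smaller ones by a single line. As
a result, the special configurations that complicate the original induction
never arise.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this paper are drawn in the plane with straight edges, and a
\emph{crossing} is a pair of edges whose relative interiors meet. A drawing is
\emph{plane} if it has no crossing, and \emph{$1$-plane} if no edge takes part in
more than one. When the vertices are colored red and blue, a path or cycle is
\emph{alternating} if each of its edges has one endpoint of each color.

A set of $n$ red and $n$ blue points need not admit a plane Hamiltonian
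alternating path, even if it lies on a circle~\cite{AU90}. Erd\H{o}s asked how
many vertices a plane alternating path can be guaranteed to have in that case
(see~\cite{KPT08}). The answer is known to lie between $(1+\varepsilon)n$, for
some $\varepsilon>0$~\cite{MV20}, and $(4-2\sqrt2)n+o(n)$~\cite{CBBL22}.
Conditions that ensure a plane Hamiltonian alternating path are given
in~\cite{AGHNR99,S24,S26}, and the area is surveyed in~\cite{KU21}.

The picture changes once a few crossings are tolerated. Kaneko, Kano and
Yoshimoto~\cite{KKY00} showed that some Hamiltonian alternating cycle has at most
$n-1$ crossings, and that this cannot be improved. Cycles that are $1$-plane were
found in~\cite{CGHLS13} for convex position and for double chains. Claverol,
Garc\'ia, Garijo, Seara and Tejel~\cite{CGGST18} then obtained them for all point
sets in general position, with a refined bound on the crossings. Their theorem is
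the subject of this paper; we know of no proof of it other than the one
in~\cite{CGGST18}.

We keep their notation. The set $S=R\cup B$ consists of red points $R$ and blue
points $B$, no three on a line. We abbreviate $1$-plane Hamiltonian alternating
cycle and path to $1$-PHAC and $1$-PHAP. For $X\subseteq S$, the convex hull of
$X$ is $\ch(X)$, and the \emph{boundary sequence} of $X$ lists the vertices of
$\ch(X)$ in clockwise cyclic order; if $|X|=2$, the segment $\ch(X)$ counts as a
hull edge. The maximal one-colored blocks of this sequence are the \emph{runs} of
$X$, of which $\rr(X)$ are red and $\br(X)$ are blue. We add two symbols. The
\emph{weight} of $X$ is $\omega(X)=|X\cap R|-|X\cap B|$, so that a point $z$ has
weight $\omega(z)=\pm1$. Further, $\rho(X)$ is half the number of color changes
in the boundary sequence. Thus $\rho(X)=\rr(X)=\br(X)$ when both colors occur on
the hull.

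Section~\ref{sec:general} proves that, if $|R|=|B|=n\geq2$, then $S$ has a
$1$-PHAC with at most $n-\max\{\rr(S),\br(S)\}$ crossings. No outside result is
used for this. The same section recovers the full path lemma and the quadratic
running time of~\cite{CGGST18}. Section~\ref{sec:open} contains two questions.

\section{$1$-PHAC for point sets in general position}\label{sec:general}

As in~\cite{KKY00,CGGST18}, the cycle will come from paths between prescribed
hull vertices, built by induction. The obstacle is that a red and a blue hull
vertex cannot always be joined by a $1$-PHAP. In~\cite{CGGST18} the exceptions
are confined to so-called special configurations, and the induction (Lemma~2
there) uses ten constructions to steer around them and to keep track of the runs.
We allow endpoints of distinct colors only when they span a hull edge.
Lemma~\ref{lem:cut} shows that the induction can stay within this smaller family,
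and then three constructions suffice.

Two of the three (Cases 1.1 and 1.2 below), as well as the final passage from
paths to cycles, are taken from~\cite{CGGST18}, whose proof in turn
follows~\cite{KKY00}. Lemma~\ref{lem:cut} is, to our knowledge, new. It was
suggested by the embedding of outerplanar graphs on uncolored point
sets~\cite{GMPP91,B02}, where the set is split by a line through the apex of an
empty triangle. Following a sum of weights $\pm1$ while a line rotates is a
standard device; see for instance~\cite{ORS10}.

\begin{definition}\label{def:cut}
Let $u,v\in X\subseteq S$. A {\rm cut} of $(X,u,v)$ is a line that contains
exactly one point of $X$, has $u$ and $v$ strictly on opposite sides, and leaves
the same weight of $X$ on both sides. The point of $X$ on the line is called a
{\rm pivot}.
\end{definition}

\begin{lemma}\label{lem:cut}
Let $\omega(X)=1$, and let $u$ and $v$ be distinct red vertices of $\ch(X)$. Then
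$(X,u,v)$ has a cut whose pivot $w$ satisfies one of the following.
\begin{itemize}
\item[(i)] $w$ is red.
\item[(ii)] $w$ is blue, $uv$ is an edge of $\ch(X)$, and no point of $X$ lies
inside the triangle $uvw$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Y=X\setminus\{u,v\}$, so that $\omega(Y)=-1$. For $z\in Y$, let $f(z)$ be
the weight of the part of $Y$ in the closed half-plane that is bounded by the
line $uz$ and does not contain $v$. Define $g(z)$ likewise, with $u$ and $v$
exchanged.

\medskip
\noindent\emph{Claim. A point $z\in Y$ is a pivot if $f(z)$ and $g(z)$ are both
negative or both non-negative. It is also a pivot if it is red and $f(z)=0$ or
$g(z)=0$.}
\medskip

Move a point $t$ along the open segment from $u$ to $v$. Let $\Delta$ be the
weight of $X$ strictly on the $u$-side of the line $tz$, minus the weight
strictly on the $v$-side. The first and last values of $\Delta$ are the even
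numbers
\[
2f(z)+1-\omega(z)\qquad\text{and}\qquad-\bigl(2g(z)+1-\omega(z)\bigr),
\]
and $\Delta$ changes by $\pm2$ each time the line passes over a point. Since
$1-\omega(z)\in\{0,2\}$, under each hypothesis one of these two numbers is
$\geq0$ and the other is $\leq0$. So $\Delta=0$ for some line $tz$ that meets $X$
only in $z$, which proves the claim.

If the claim applies to some red point, then $(i)$ holds; so assume that it
applies to none. If $Y$ has points on both sides of the line $uv$, one of the two
parts has non-negative weight, because the two weights add up to $-1$; call that
part $D$. Otherwise let $D=Y$.

Sort the points $z\in D$ by decreasing angle $\angle vuz$. As $u$ is a hull
vertex, the half-plane that defines $f(z)$ contains no point of $Y\setminus D$,
and so the values $f(z)$ are the partial sums of the weights in this order. They
never step from $-1$ to $0$, for this would happen at a red point $z$ with
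$f(z)=0$. Hence, once negative, they stay negative. It follows that
$F=\{z\in D: f(z)\geq0\}$ is an initial segment of the order, that
$\omega(F)\geq0$, and that $F=D$ if $\omega(D)\geq 0$. The same holds for
$G=\{z\in D: g(z)\geq0\}$ and the order by decreasing angle $\angle uvz$. By our
assumption, $F\cap G$ contains no red point.

If $\omega(D)\geq0$, then $F\cap G=D$ is a non-empty blue set of non-negative
weight, which is absurd. Therefore $D=Y$, and $uv$ is an edge of $\ch(X)$.
Moreover,
\[
\omega(F\cup G)=\omega(F)+\omega(G)-\omega(F\cap G)\geq 0>\omega(Y),
\]
so $Y\setminus(F\cup G)$ is not empty. Let $w$ be a point of this set closest to
the line $uv$. Both $f(w)$ and $g(w)$ are negative, so $w$ is a pivot by the
claim, and it is blue by our assumption. A point inside the triangle $uvw$ would
come after $w$ in both orders. It would thus lie outside $F\cup G$ while being
closer to the line $uv$ than $w$. Hence $(ii)$ holds.
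\end{proof}

The runs will be counted by means of the following evident facts.

\begin{property}\label{pro:delete}
Deleting a term from a cyclic sequence of red and blue points lowers the number
of color changes by $2$ if the term differs in color from both its neighbors, and
leaves that number unchanged otherwise. If $Y\subseteq X$, the vertices of
$\ch(X)$ that belong to $Y$ form a cyclic subsequence of the boundary sequence of
$Y$.
\end{property}

\begin{definition}\label{def:admissible}
Let $u$ and $v$ be distinct vertices of $\ch(X)$. The triple $(X,u,v)$ is
{\rm admissible} if either
\begin{itemize}
\item[(a)] $u$ and $v$ have distinct colors, $\omega(X)=0$, and $uv$ is an edge
of $\ch(X)$; or
\item[(b)] $u$ and $v$ have the same color, and $\omega(X)=\omega(u)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:path}
If $(X,u,v)$ is admissible, then $X$ has a $1$-PHAP from $u$ to $v$ with at most
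$\lfloor|X|/2\rfloor-\rho(X)$ crossings.
\end{lemma}

\begin{proof}
We use induction on $|X|$. If $|X|=2$, then $\rho(X)=1$ and the edge $uv$ is the
path. Let $|X|\geq3$ and $m=\lfloor|X|/2\rfloor$. By the symmetry between the
colors, we may assume that $u$ is red.

\case{Case 1: $v$ is blue.}
Here $|X|=2m\geq4$ and $uv$ is a hull edge. Say that $u$ \emph{sees} a vertex $w$
of $\ch(X\setminus\{u\})$ if the segment $uw$ meets that hull only in $w$, and
similarly for $v$.

\case{Case 1.1: $u$ sees a blue vertex $w\neq v$, or $v$ sees a red vertex other
than $u$.}
By symmetry, assume the former. The triple $(X\setminus\{u\},w,v)$ is admissible,
and $\rho(X\setminus\{u\})\geq\rho(X)-1$ by Property~\ref{pro:delete}. Its path
therefore has at most $(m-1)-(\rho(X)-1)=m-\rho(X)$ crossings, and adding the
edge $uw$ creates no new one.

\case{Case 1.2: apart from each other, $u$ sees only red vertices and $v$ sees
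only blue ones.}
Put $Y=X\setminus\{u,v\}$. Each of $u$ and $v$ sees its other neighbor on
$\ch(X)$, and so that neighbor has its own color. Hence $\rho(Y)\geq\rho(X)$ by
Property~\ref{pro:delete}.

Let $p,q\in Y$ minimize the angles $\angle uvp$ and $\angle vuq$, respectively;
see Figure~\ref{fig:cases} left. The line $vp$ separates $u$ from
$Y\setminus\{p\}$, and the line $uq$ separates $v$ from $Y\setminus\{q\}$. Thus
$u$ sees $p$ and $v$ sees $q$, so that $p$ is red and $q$ is blue. In particular
$p\neq q$, and the two separations show that the segments $vp$ and $uq$ cross, at
a point $o$.

The lines $op$ and $oq$ are the two tangents from $o$ to $\ch(Y)$, so the edges
of $\ch(Y)$ that face $o$ form a chain from $p$ to $q$. One of them has a red
endpoint $p'$ and a blue endpoint $q'$. Let $H$ be the closed half-plane bounded
by the line $p'q'$ that contains $Y$ and not $o$. Since $o$ lies between $u$ and
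$q\in H$, we have $u\notin H$; likewise $v\notin H$.

The triple $(Y,q',p')$ is admissible. Extend its path by the edges $uq'$ and
$p'v$. Their relative interiors avoid $H$, so they can cross only each other. The
result is a $1$-PHAP from $u$ to $v$ with at most
$(m-1)-\rho(Y)+1\leq m-\rho(X)$ crossings.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=1.05,
  R/.style={circle,fill=red,inner sep=1.6pt},
  B/.style={circle,draw=blue,fill=white,thick,inner sep=1.4pt}]
\begin{scope}
\fill[gray!15] (0.6,1.6)--(1.5,1.35)--(2.5,1.35)--(3.4,1.6)--(3.2,2.6)--(0.8,2.6)--cycle;
\draw[dotted] (0,0)--(4,0);
\draw[dashed] (0,0)--(3.4,1.6) (4,0)--(0.6,1.6);
\draw[thick] (0,0)--(2.5,1.35) (4,0)--(1.5,1.35);
\node[R,label=below:$u$] at (0,0){};      \node[B,label=below:$v$] at (4,0){};
\node[R,label=left:$p$] at (0.6,1.6){};   \node[B,label=right:$q$] at (3.4,1.6){};
\node[R,label=above:$p'$] at (1.5,1.35){};\node[B,label=above:$q'$] at (2.5,1.35){};
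\node[R] at (0.8,2.6){};                  \node[B] at (3.2,2.6){};
\fill (2,0.941) circle (0.8pt); \node[below] at (2,0.92){$o$};
\node at (2,2.25){$Y$};
\end{scope}
\begin{scope}[xshift=6.5cm]
\fill[gray!15] (0,0)--(0.1,1.3)--(1,2.4)--(2,1.7)--cycle;
\fill[gray!15] (4,0)--(3.9,1.4)--(3.1,2.5)--(2,1.7)--cycle;
\draw[dotted] (0,0)--(4,0);
\draw[dashed] (2,-0.3)--(2,2.8) node[right]{$\ell$};
\draw[thick] (0,0)--(1,2.4)--(0.1,1.3)--(2,1.7)--(3.9,1.4)--(3.1,2.5)--(4,0);
\node[R,label=below:$u$] at (0,0){}; \node[R,label=below:$v$] at (4,0){};
\node[B] at (2,1.7){}; \node at (2.2,2.1){$w$};
\node[R] at (0.1,1.3){}; \node[B] at (1,2.4){};
\node[R] at (3.9,1.4){}; \node[B] at (3.1,2.5){};
\node[below right] at (2,0){$t$};
\node at (0.1,2.2){$X_1$}; \node at (4,2.2){$X_2$};
\end{scope}
\end{tikzpicture}
\caption{Left: Case 1.2. Right: Case 2 with a blue pivot. Red points are solid
and blue points are hollow.}\label{fig:cases}
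\end{figure}

\case{Case 2: $v$ is red.}
Here $|X|=2m+1$. Take the cut $\ell$ and the pivot $w$ of Lemma~\ref{lem:cut}.
Let $X_1\ni u$ and $X_2\ni v$ be the parts of $X$ in the two closed half-planes
bounded by $\ell$. Both are smaller than $X$, and both have $w$ as a hull vertex.
Their weights are equal and add up to $1+\omega(w)$.

If $w$ is red, both weights are $1$, so $(X_1,u,w)$ and $(X_2,w,v)$ are
admissible. If $w$ is blue, both weights are $0$. In that case, let $t$ be the
point where $\ell$ meets the hull edge $uv$; see Figure~\ref{fig:cases} right. A
point of $X_1$ strictly on the same side of the line $uw$ as $v$ would lie inside
the triangle $utw$, which is part of the empty triangle $uvw$. Hence $uw$ is an
edge of $\ch(X_1)$. Likewise $wv$ is an edge of $\ch(X_2)$, and again both
triples are admissible.

Since $\ch(X_1)$ and $\ch(X_2)$ meet only in $w$, their two paths join into a
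$1$-PHAP from $u$ to $v$ with no new crossing. Set $\delta=0$ if $w$ is red and
$\delta=1$ if $w$ is blue. Then
$\lfloor|X_1|/2\rfloor+\lfloor|X_2|/2\rfloor=m+\delta$, so the bound on the
crossings follows from
\begin{equation}\label{eq:runs}
\rho(X_1)+\rho(X_2)\geq\rho(X)+\delta .
\end{equation}
To prove this inequality, start at $w$ and go clockwise once around $\ch(X_1)$
and then once around $\ch(X_2)$. This gives a cyclic sequence $\sigma$ with
$2\rho(X_1)+2\rho(X_2)$ color changes. The vertices of $\ch(X)$ strictly on
either side of $\ell$ form an arc whose edges are hull edges of the corresponding
$X_i$. So each of the two arcs appears unbroken in $\sigma$, and each of the two
gaps between them contains an occurrence of $w$. Thus the boundary sequence of
$X$ arises from $\sigma$ by deleting terms, which cannot add color changes. If
$w$ is blue, the red points $u$ and $v$ are consecutive on $\ch(X)$. The gap
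between them, which contains the blue point $w$, is then deleted entirely, and at
least two color changes are lost. This proves~\eqref{eq:runs}.
\end{proof}

It only remains to close the paths into a cycle.

\begin{theorem}[Claverol et al.~\cite{CGGST18}]\label{the:cycle}
Every set $S=R\cup B$ in general position with $|R|=|B|=n\geq2$ admits a
$1$-plane Hamiltonian alternating cycle with at most $n-\max\{\rr(S),\br(S)\}$
crossings.
\end{theorem}

\begin{proof}
If both colors occur on $\ch(S)$, some hull edge $uv$ has endpoints of distinct
colors. Lemma~\ref{lem:path} gives a $1$-PHAP from $u$ to $v$ with at most
$n-\rho(S)=n-\max\{\rr(S),\br(S)\}$ crossings. We close it with the edge $uv$,
which no edge crosses.

Otherwise $\max\{\rr(S),\br(S)\}=1$, and we may assume that all hull vertices are
red. Let $u$ be one of them, and let $z_1,\ldots,z_{2n-1}$ be the other points in
radial order around $u$, where $z_1$ and $z_{2n-1}$ are its hull neighbors. Their
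total weight is $-1$, so there is a first index $i$ with
$\omega(\{z_1,\ldots,z_i\})=-1$. The point $z_i$ is blue, and hence $1<i<2n-1$.
The sets
\[
X_1=\{u,z_1,\ldots,z_i\}\qquad\text{and}\qquad X_2=\{u,z_i,\ldots,z_{2n-1}\}
\]
have weight $0$ and more than two points each, and their hulls lie on opposite
sides of the common edge $uz_i$. Lemma~\ref{lem:path} gives a path from $u$ to
$z_i$ on each of them, and neither path uses the edge $uz_i$. Their union is
therefore a $1$-PHAC on $S$. As $|X_1|+|X_2|=2n+2$ and
$\rho(X_1),\rho(X_2)\geq1$, it has at most $n-1$ crossings.
\end{proof}

\begin{remark}
Although it is not needed above, Lemma~2 of~\cite{CGGST18} follows in full. Its
part $(ii)$ is type $(b)$ of our Lemma~\ref{lem:path}. Its part $(i)$ asks for a
$1$-PHAP with at most $n-\rr(S)$ crossings between a red hull vertex $u$ and a
blue hull vertex $v$, when $|R|=|B|=n$ and the configuration is not special. We
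may assume that $uv$ is not a hull edge. Being non-special then means, up to
exchanging the colors, that in one of the two radial orders around $u$ the
partial sums first reach $-1$ at a (blue) point $w\neq v$. If $v$ precedes $w$,
the points before $v$ have positive weight, and so those after $v$ have negative
weight. Hence, reversing the order and choosing $w$ anew if necessary, we may
assume that $w$ precedes $v$. Let $X_1$ consist of $u$ and the points up to $w$,
and let $X_2$ consist of the points from $w$ on. Both $(X_1,u,w)$ and $(X_2,w,v)$
are admissible, and a slight rotation of the line $uw$ about $w$ separates
$X_1\setminus\{w\}$ from $X_2\setminus\{w\}$. The argument for~\eqref{eq:runs}
gives $\rho(X_1)+\rho(X_2)\geq\rho(S)$, so the two paths join into the required
one.
\end{remark}

The construction also meets the time bound of~\cite{CGGST18}, and it needs no
dynamic convex hull structure. The radial orders around all points of $S$ can be
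computed in $O(n^2)$ time and space~\cite{OW88}. Given these orders, each step of
the induction takes $O(n)$ time. Indeed, Case~1 needs a constant number of convex
hulls, each found by scanning a radial order. Case~2 needs the partial sums $f$
and $g$, which identify a pivot, and one rotation about that pivot. Every step
either outputs an edge or splits its instance into two, so there are $O(n)$
steps.

\begin{corollary}
A cycle as in Theorem~\ref{the:cycle} can be computed in $O(n^2)$ time and space.
\end{corollary}

\section{Open questions}\label{sec:open}

The quadratic running time comes from cuts that may be very uneven and that each
cost linear time. For the analogous embedding of outerplanar graphs, near-linear
time is possible~\cite{B02}.

\begin{problem}
Can a cycle as in Theorem~\ref{the:cycle} be computed in $o(n^2)$ time?
\end{problem}

Our construction makes no attempt to minimize the crossings on a given set, and
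so it does not settle the following question from~\cite{CGGST18}.

\begin{problem}
Is the minimum number of crossings of a Hamiltonian alternating cycle on $S$
always attained by a $1$-plane cycle?
\end{problem}

\end{document}
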